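\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\T}{\mathcal T}
\newcommand{\per}{\operatorname{per}}
\newcommand{\area}{\operatorname{area}}
\newenvironment{proof}{{\bf Proof}.}{\hfill$\square$\par\medskip}

\title{Nested triangles and coordinates\\ for convex projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a compact connected oriented surface with non-empty boundary and
$\chi(S)<0$. A convex projective structure presents the interior of $S$ as the
quotient of a convex domain $D\subset\RP^2$ by a group of projective
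transformations. Suppose that every boundary component is either a cusp or an
oriented geodesic. Then each of its lifts to the universal cover determines a
flag: a point of $\partial D$ and a supporting line at this point. Given an
ideal triangulation of $S$, the flags provide a triple ratio for every triangle
and two cross-ratios for every edge.

Goldman \cite{G} parametrised the structures bounded by axes of hyperbolic
transformations, and Marquis \cite{M} those of finite volume. Fock and
Goncharov \cite[Theorems 2.5 and 2.7]{FG} discovered that the above ratios are
global coordinates which take arbitrary positive values. This identifies the
moduli space $\T_3^+(S)$ with the positive part of the space of framed local
systems of \cite{FG0}. Their argument treats pairs of polygons, one inscribed
in the other, and passes to the limit. It leaves to the reader the facts that
the flags of a structure are positive and determine it, and it equates the
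union of the inscribed polygons with the intersection of the circumscribed
ones. These two sets can differ, as was pointed out by Casella, Tate and
Tillmann \cite{CTT}. Their detailed account, in terms of minimal and maximal
ends, is the work closest to this one. The usual way to control the ends is to
sort the boundary monodromy into hyperbolic, quasi-hyperbolic and parabolic
classes and to study the invariant domains of each class; see \cite{M,N,LZ}.

This note gives a short proof of the Fock--Goncharov theorem
(Theorem \ref{main}) which needs no such classification. It rests on one
statement, Proposition \ref{hull}:
\begin{quote}
\emph{The intersection $\Omega$ of the circumscribed polygons is the closed
convex hull of the segments along which the lines of the flags touch it.}
\end{quote}
The closed domain of any structure with the given flags contains this hull and
is contained in $\Omega$, which gives uniqueness. The interior of the hull is
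tiled by hexagons, which gives existence. The statement itself follows by
comparing the determinant of a positive $3\times3$ matrix with its permanent.
All we need to know about a boundary monodromy is its action
$s\mapsto\lambda s+c$ on one line. We use neither the Hilbert metric, nor total
positivity, nor any earlier result on convex projective surfaces. The same
proof covers piecewise geodesic boundary.

Several ingredients are borrowed. The coordinates, and the induction and normal
forms in Lemma \ref{polygon}, come from \cite{FG}. Positive pairings of vectors
and covectors, and the cone over an edge, are used in the finite volume case in
\cite[Section 3.1]{HLTT}. Nested regions attached to positive flags underlie
the Schottky groups of Burelle and Treib \cite{BT}. Our area estimate is an
elementary substitute for Birkhoff's contraction theorem \cite{B}, and the
hexagons imitate the familiar ones of hyperbolic geometry. The Poisson
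structure and the quantisation in \cite{FG} are not discussed.

\section{Convex projective structures and positive flags}

\paragraph{1. The moduli space.}
The group $\Gamma=\pi_1(S)$ is free and non-abelian. Let $V$ be the set of
boundary components of the universal cover $\widetilde S$, and
$\Gamma_v\cong\Z$ the stabiliser of $v\in V$. A \emph{convex domain} is a
bounded convex open subset of an affine chart.

\begin{definition}\label{def}
A framed convex projective structure with geodesic boundary is given by a
homomorphism $\rho:\Gamma\to PGL_3(\R)$ and a continuous $\rho$-equivariant map
$\varphi:\widetilde S\to\RP^2$ which takes the interior of $\widetilde S$
homeomorphically onto a convex domain $D$. Each $v\in V$ must be of one of two
kinds.

i) \emph{Geodesic.} Near every point of $v$ the map $\varphi$ is a chart with
values in a closed half-plane. These components are given $\Gamma$-invariant
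orientations (the framing). Thus $\varphi(v)$ is an oriented open segment; its
initial point is denoted by $A_v$ and its line by $a_v$.

ii) \emph{Cuspidal.} The image $\varphi(v)$ is a point $A_v$, and $\Gamma_v$
acts by non-trivial unipotent transformations on a line $a_v$ through $A_v$.

Let $S^\circ$ be $S$ without its cuspidal circles. The space $\T_3^+(S)$
consists of such structures modulo $PGL_3(\R)$ and isotopies of $S^\circ$.
\end{definition}

The Appendix compares this with the wording of \cite{FG}, and checks that the
flag of a cusp is determined by the monodromy. We write $\gamma$ for
$\rho(\gamma)$.

An \emph{ideal triangulation} $T$ is a system of disjoint arcs cutting $S$ into
hexagons, which become triangles when the boundary circles are shrunk to
points. Its lift $\widetilde T$ has vertex set $V$, and its dual graph is a
tree. So $\widetilde T$ is an increasing union of triangulated polygons, and
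the orientation of $S$ orders $V$ cyclically. The edges at a vertex $v$ form a
sequence $vw_i$, $i\in\Z$, which is shifted by $\Gamma_v$. As $i\to\pm\infty$,
the $w_i$ run off to the two ends of the ordered set $V\setminus\{v\}$.

In any triangulation we mark one point in each triangle and two points on each
internal edge, one near either end. For $T$ this gives $8|\chi(S)|$ points.

\paragraph{2. Positive families of flags.}
Consider flags $(A_v,a_v)$ indexed by the vertices of a triangulated polygon or
of $\widetilde T$. The family is \emph{positive} if the points and lines are
represented by vectors $e_v\in\R^3$ and covectors $f_v$ such that
\begin{itemize}
\item[(P1)] $f_v(e_w)>0$ whenever $v\ne w$;
\item[(P2)] any finitely many of the $e_v$ span the cone over a convex polygon,
whose vertices $A_v$ come in the cyclic order of their indices.
\end{itemize}
The representatives are unique up to positive factors and one common sign. By
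(P1), the matrix $(f_v(e_w))$ of any three indices has positive determinant, so
any three $e_v$, and any three $f_v$, are independent. Hence the inequalities
$f_v\ge0$ define the closure $\Omega$ of a convex domain. The points $A_v$ lie
on $\partial\Omega$ in their cyclic order.

The \emph{coordinates} of a family are the following numbers. A triangle with
vertices $v,u,w$, in cyclic order, carries the triple ratio
\[
X=\frac{f_v(e_u)\,f_u(e_w)\,f_w(e_v)}{f_v(e_w)\,f_u(e_v)\,f_w(e_u)} .
\]
The edge $vw$ between triangles $(v,u,w)$ and $(w,t,v)$ carries, near $v$ and
near $w$ respectively, the cross-ratios of lines
\[
Z=r(a_v,A_vA_u,A_vA_w,A_vA_t),\qquad W=r(a_w,A_wA_t,A_wA_v,A_wA_u),
\]
normalised by $r(\infty,-1,0,x)=x$.

\begin{lemma}\label{polygon}
The coordinates give a bijection between positive families modulo $PGL_3(\R)$
and assignments of positive numbers to the marked points. Only the identity
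fixes a positive family.
\end{lemma}

\begin{proof}
Two flags satisfying (P1) can be written, in a basis unique up to scaling its
vectors, as
\[
e_v=(1,0,0),\quad f_v=(0,0,1),\qquad e_w=(0,0,1),\quad f_w=(1,0,0).
\]
A third flag $(e,f)$ satisfies (P1) with them if and only if the first and last
entries of $e$ and $f$ are positive. Since $f(e)=0$, the signs are then of one
of two types:
\begin{equation}\label{types}
\mathrm{I}:\ e=(+,+,+),\ f=(+,-,+);\qquad
\mathrm{II}:\ e=(+,-,+),\ f=(+,+,+).
\end{equation}
The type tells on which side of the line $A_vA_w$ the point lies. \emph{A vector
of one type pairs positively with a covector of the other}, since all three
terms are positive.

Given a positive triple $(v,u,w)$, there is exactly one projective frame in
which moreover
\[
e_u=(1,1,1),\qquad f_u=(1,-1-X,X).
\]
Here $X$ is the triple ratio, and it can be any positive number. This proves
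the lemma for a triangle. In the same frame the flags of type II are
\[
e_t=(W,-1,1/Z),\qquad f_t=(Y/W,\,1+Y,\,Z),\qquad Y,Z,W>0,
\]
where $Y$ is the triple ratio of $(w,t,v)$ and $Z,W$ are the two cross-ratios.

Now take a positive family on a polygon with a side $vw$ and adjacent triangle
$(v,u,w)$. By (P2), all its flags other than $v,w$ are of type I. Attach a
triangle $(w,t,v)$. The enlarged family is positive exactly when the new flag
is of type II: then (P1) holds by the pairing rule, and (P2) holds because
$A_t$ lies across the side $A_vA_w$. So the positive extensions correspond to
the triples $Y,Z,W>0$, and the lemma follows by induction.
\end{proof}

\paragraph{3. The domain of an equivariant family.}
Fix a positive family on $\widetilde T$ which is equivariant for some
homomorphism $\rho$. For an edge $vw$, the plane of $e_v,e_w$ cuts the wedge
$\{f_v\ge0,\ f_w\ge0\}$ into the cones over two triangles, one for each side of
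the edge. Call these triangles the \emph{caps} with base $vw$. They cover
$\Omega$, and both have vertices $A_v$, $A_w$ and $P=a_v\cap a_w$. In the basis
above, the cap on the side of type I is the positive octant. So (\ref{types})
shows the following.
\begin{itemize}
\item[(C1)] If a vertex $t\neq v,w$ and a cap lie on opposite sides of the base
$vw$, then $f_t>0$ on the cap.
\item[(C2)] If $(v,u,w)$ is the triangle on the side of the cap, then $a_u$
crosses $A_vP$ and $PA_w$ at interior points $P',P''$. The part of the cap
where $f_u\ge0$ consists of the triangle $A_vA_uA_w$ and two smaller caps, with
bases $vu$ and $uw$ (Figure \ref{cap}).
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\coordinate[label=left:$A_v$] (v) at (0,0);
\coordinate[label=right:$A_w$] (w) at (6,0);
\coordinate[label=above:$P$] (P) at (3,3.2);
\coordinate[label=above left:$P'$] (Q) at (1.5,1.6);
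\coordinate[label=above right:$P''$] (R) at (4.5,1.6);
\coordinate[label=above:$A_u$] (u) at (3,1.6);
\fill[gray!30] (v)--(Q)--(u)--cycle (u)--(R)--(w)--cycle;
\draw (v)--(P)--(w)--cycle (v)--(u)--(w);
\draw (0.4,1.6)--(5.6,1.6) node[right]{$a_u$};
\end{tikzpicture}
\caption{A cap and the two smaller caps inside it.}
\label{cap}
\end{figure}

\begin{lemma}\label{segments}
The sets $I_v=\Omega\cap a_v$ are pairwise disjoint. For each $v$ one of the
following holds.

i) $\Gamma_v$ has exactly two fixed points $A_v,B_v$ on $a_v$, and $I_v$ is a
segment joining them. If $\gamma$ is the generator of $\Gamma_v$ attracting to
$B_v$, then for every edge $vw$ the segment $I_v$ lies in the cap on the side
of $\gamma w$.

ii) $\Gamma_v$ acts on $a_v$ by non-trivial unipotent transformations, and
$I_v=\{A_v\}$.
\end{lemma}

\begin{proof}
Let $\gamma$ generate $\Gamma_v$, and let $\Delta$ be the cap of an edge $vw$
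on the side of $\gamma w$. Choose a coordinate $s$ on $a_v$ in which
$A_v=\infty$ and the side $A_vP$ of $\Delta$ is $J=[0,\infty]$. The cap
$\gamma\Delta$ arises from $\Delta$ by finitely many steps (C2), so $\gamma J$
is a proper subsegment of $J$. That is,
\[
\gamma(s)=\lambda s+c,\qquad \lambda,c>0 .
\]
The multiplier $\lambda$ does not depend on $w$ and is inverted with $\gamma$,
so we may choose $\gamma$ with $\lambda\le1$. Then the segments $\gamma^nJ$
decrease to $I=[c/(1-\lambda),\infty]$, which is the point $A_v$ if
$\lambda=1$. The ends of $I$ are precisely the fixed points of $\gamma$ on
$a_v$.

By (C1), each $f_t$ with $t\ne v$ is positive on $\gamma^n\Delta$ for large
$n$, and hence on $I$. So $I\subset I_v$, and $I$ misses every other line
$a_t$. Finally, $I_v$ is an invariant segment or point, so its ends are fixed,
and $I_v=I$.
\end{proof}

\begin{proposition}\label{hull}
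$\Omega$ is the closed convex hull $K$ of the sets $I_v$.
\end{proposition}

\begin{proof}
Fix a triangle $(v,u,w)$ and work in the affine chart $f_v+f_u+f_w=1$. By (C1)
and (C2), $\Omega$ is covered by $A_vA_uA_w$ and the three caps adjoining it,
all of which lie in this chart.

Suppose $K\ne\Omega$. Then $\Omega\setminus K$ contains a small disc. The disc
misses all the inscribed triangles, since they lie in $K$. So it lies in one of
the three caps, then by (C2) in one of the two smaller caps, and so on. We get
caps $\Delta_0\supset\Delta_1\supset\cdots$, all containing the disc. There are
two cases.

Suppose that from some point on all the bases have a common vertex, which we
now call $v$. Then the sequence contains $\gamma^n\Delta$ for all $n\geq0$,
where $\gamma$ is a generator of $\Gamma_v$ and $\Delta=A_vPA_w$ is a cap. The
vertices $A_v$ and $\gamma^nA_w$ of $\gamma^n\Delta$ lie in $K$. The third
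vertex $\gamma^nP$ converges to a fixed point of $\gamma$ on $a_v$, which lies
in $I_v$. Hence $\bigcap\Delta_n\subset K$, a contradiction.

Otherwise, for infinitely many $n$ the bases of $\Delta_n$ and $\Delta_{n+2}$
have no common vertex. For such $n$, the cap $\Delta_{n+2}$ lies in the
interior of $\Delta_n$. Indeed, if $v$ is the common vertex of the bases of
$\Delta_n$ and $\Delta_{n+1}$, then $\Delta_{n+1}$ meets $\partial\Delta_n$
only along $a_v$, and $\Delta_{n+2}$ misses $a_v$ by (C1). Let the columns of
the matrix $M$ be the barycentric coordinates of the vertices of $\Delta_{n+2}$
in $\Delta_n$. Its entries are positive. Its columns sum to $1$, so the
permanent $\per M=\sum_\sigma\prod_jM_{\sigma(j)j}$ is at most $1$. Therefore
\[
\frac{\area\Delta_{n+2}}{\area\Delta_n}=|\det M|\le\frac{|\det M|}{\per M}<1 .
\]
A projective transformation only rescales the rows and columns of $M$, which
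does not change $|\det M|/\per M$. Modulo $\Gamma$ there are finitely many
pairs $(\Delta_n,\Delta_{n+2})$, so this quotient is bounded away from $1$.
Thus $\area\Delta_n\to0$, again a contradiction.
\end{proof}

\paragraph{4. Global coordinates on $\T_3^+(S)$.}

\begin{theorem}[Fock--Goncharov]\label{main}
Let $T$ be an ideal triangulation of $S$. The flags of a framed structure form
a positive family, and the coordinates of this family define a bijection
\[
\T_3^+(S)\longrightarrow\R_{>0}^{\{\text{marked points of }T\}} .
\]
The domain $D$ of the structure is the interior of $\Omega$.
\end{theorem}

\begin{proof}
\emph{a) The flags are positive.} Since $\varphi$ is a homeomorphism of the
interior onto $D$, the map $\rho$ is injective and
$\varphi(v)\subset\partial D$. The line $a_v$ misses $D$. For geodesic $v$ this
is because it contains a segment of $\partial D$. For cuspidal $v$, the set
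$a_v\cap\overline D$ is a segment or point invariant under a non-trivial
unipotent map, and so equals $\{A_v\}$.

Join an interior point of $\widetilde S$ by disjoint arcs to arbitrary points
of finitely many components $v$. The images of the arcs are disjoint in $D$.
So their endpoints occur on $\partial D$ in the cyclic order of $V$, possibly
with repetitions. Letting the endpoints tend to the $A_v$, we see that the same
is true of the points $A_v$.

Suppose that $A_w\in a_v$ for some $w\ne v$. We claim that every $A_u$ then
lies on $a_v$. If not, take a generator $\gamma$ of $\Gamma_v$. For large $n$
the vertices $v,\gamma^{-n}u,w,\gamma^nu$ are in cyclic order or its reverse.
Their points lie alternately on and off the arc $a_v\cap\partial D$, which is
impossible.

So the closed convex hull of the $A_u$ is a $\Gamma$-invariant segment or point
of $\partial D$. A subgroup of index at most $2$ then fixes a flag: an end of
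the segment together with its line, or the point together with an extreme
supporting line. This subgroup is triangular, hence solvable, whereas $\Gamma$
is free and non-abelian.

Thus $A_w\notin a_v$ for $w\neq v$. Taking $e_v$ in the cone over
$\overline D$, and $f_v$ non-negative on this cone, we get (P1) and (P2). By
Lemma \ref{polygon} the coordinates are positive, and by equivariance they
descend to $T$.

\smallskip
\emph{b) The coordinates determine the structure.} By Lemma \ref{polygon} they
determine the flags and $\rho$, up to a projective transformation. We have
$\overline D\subset\Omega$. If $v$ is geodesic, the closure of $\varphi(v)$ is
an invariant segment in $I_v$; its ends are fixed, so it equals $I_v$. If $v$
is cuspidal, then $I_v=\{A_v\}$. Hence $\overline D$ contains every $I_v$, and
Proposition \ref{hull} gives $\overline D=\Omega$.

So the flags determine which components are geodesic, and $\varphi$ maps the
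universal cover of $S^\circ$ homeomorphically onto the union of the interior of
$\Omega$ and the disjoint open segments $A_vB_v$, each oriented away from
$A_v$. If $\varphi_1,\varphi_2$ have the same flags, then
$\varphi_2^{-1}\varphi_1$ commutes with $\Gamma$, fixes every vertex of
$\widetilde T$, and matches the framings. It descends to a homeomorphism of
$S^\circ$ which carries every oriented edge of $T$ to a homotopic one. Such a
homeomorphism is isotopic to the identity; this is the Alexander method, see
\cite[Sections 1.2 and 2.3]{FM}.

\smallskip
\emph{c) All positive values occur.} Lift the given numbers to $\widetilde T$.
Lemma \ref{polygon} provides a positive family. Its translate by
$\gamma\in\Gamma$ has the same coordinates, and so differs from it by a unique
projective transformation $\rho(\gamma)$. Thus the family is equivariant for a
homomorphism $\rho$. The sets $I_v$ are disjoint arcs of $\partial\Omega$,
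arranged in the cyclic order of $V$.

To each edge $vw_i$ at $v$ we assign a point $p_i\in I_v$, equivariantly under
$\Gamma$. In case ii) of Lemma \ref{segments}, put $p_i=A_v$. In case i),
number the edges so that the generator $\gamma$ of that lemma sends $w_i$ to
$w_{i+k}$ with $k>0$. Then take a strictly monotone sequence $p_i$, running
from $A_v$ to $B_v$, with $\gamma p_i=p_{i+k}$. Since $I_v$ lies in the cap of
$vw_i$ on the side of $w_{i+1}$, along $\partial\Omega$ one meets
\[
p_i,\quad p_{i+1},\quad I_{w_{i+1}},\quad I_{w_i}
\]
in this order.

For every edge $vw$, draw the chord joining its point on $I_v$ to its point on
$I_w$. By the order just found, each triangle of $\widetilde T$ gives a convex
hexagon inscribed in $\Omega$. Its sides are alternately chords and pieces of
the $I_v$, the latter being points in case ii). Adjacent hexagons lie on
opposite sides of their common chord. By induction, the hexagons of any finite
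polygon of $\widetilde T$ tile a convex polygon inscribed in $\Omega$. So the
union of all the hexagons is convex. Its closure contains every $I_v$, and
hence is $\Omega$ by Proposition \ref{hull}. The union therefore contains the
interior of $\Omega$.

Map the hexagons of $\widetilde S$ onto these hexagons, equivariantly and
compatibly along the edges. Do this by homeomorphisms, except that in case ii)
the sides lying on $v$ are collapsed to $A_v$. The resulting map $\varphi$
takes the interior of $\widetilde S$ homeomorphically onto the interior of
$\Omega$. In case ii) the component $v$ is cuspidal. In case i) it is geodesic,
since the two hexagons at $p_i$ fill a half-disc, and we orient it from $A_v$
to $B_v$. This is a framed structure with the prescribed flags.
\end{proof}

\paragraph{5. Piecewise geodesic boundary.}
Let $\widehat S$ be a compact connected oriented surface with a non-empty
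finite set of distinguished boundary points, which admits an ideal
triangulation $T$. Now $V$ consists of the lifts of these points, the
\emph{corners}, and the lifts of the boundary circles containing none of them,
the \emph{holes}. The boundary arcs between corners are the \emph{external}
edges. They carry no marked points.

Following \cite[Definition 2.6]{FG}, we keep Definition \ref{def} at the holes
and ask $\varphi$ to be a half-plane chart along the external edges. At a
corner $v$ it must be a chart onto a neighbourhood of the vertex $A_v$ of an
angle smaller than $\pi$. The framing includes an equivariant choice of lines
$a_v$ meeting these angles only at their vertices.

\begin{theorem}\label{corners}
Theorem \ref{main} holds for $\widehat S$, with $\Omega$ replaced by its part
on the inner side of the lines $A_vA_w$ of all external edges $vw$.
\end{theorem}

\begin{proof}
Lemma \ref{polygon} is unchanged. At a corner, $I_v=\{A_v\}$. At a hole the
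proof of Lemma \ref{segments} applies, since $\gamma^n\Delta$ lies on the inner
side of any given external edge for large $n$. In Proposition \ref{hull} the
disc cannot lie in the outer cap of an external edge. So the sequence of caps
is still infinite, and a vertex common to infinitely many bases is a hole.

In step a), if $v$ is a hole, then $A_w\in a_v$ again puts all the $A_u$ on one
line. This is now impossible because the two sides of a corner are not
collinear. If $v$ is a corner, then $A_w\in a_v$ means $A_w=A_v$. We have just
excluded this when $w$ is a hole, and when $w$ is another corner the charts at
$v$ and $w$ would overlap in $D$. In step b), the external edges develop onto
the segments $A_vA_w$ of $\partial D$, so $\overline D\subset\Omega$ as before.
In step c), all chords at a corner end at $A_v$, and the finitely many tiles
there make up the required angle.
\end{proof}

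\paragraph{6. Framed local systems.}
A framed $PGL_3(\R)$-local system is a homomorphism $\rho$ together with a
$\rho$-equivariant family of flags indexed by $V$, up to conjugation. (In
\cite{FG} the flag of a corner is placed on the boundary arc next to it.) The
positive part $\mathcal X_{PGL_3,\widehat S}(\R_{>0})$ of their moduli space
consists, by definition, of the systems built from positive coordinates as in
Lemma \ref{polygon}. Allowing the set of distinguished points to be empty, we
obtain the following from Theorems \ref{main} and \ref{corners}.

\begin{corollary}
The framed monodromy identifies $\T_3^+(\widehat S)$ with
$\mathcal X_{PGL_3,\widehat S}(\R_{>0})$.
\end{corollary}

This identification does not involve $T$. By the formulas in Lemma
\ref{polygon}, the framed monodromy and the coordinates are rational functions
of each other, without poles on the positive part. So for the analytic
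structure given by the framed monodromy, the bijections above are real analytic
isomorphisms.

\section{Appendix: remarks on the definition}

\paragraph{1. Boundary conditions.}
In \cite{FG} a component is called cuspidal when it develops to a point, and
$a_v$ is then taken to be the line on which the monodromy is unipotent. We have
made the existence of this line explicit. It is needed: a hyperbolic end can be
compactified so that its boundary develops to an endpoint of the axis, and then
there is no such line. Attaching a circle at a cusp involves a choice, which is
why these circles are deleted before passing to isotopy classes. We use
homeomorphisms in place of diffeomorphisms, which makes no difference in
dimension two.

The monodromy of a cusp need not be unipotent on all of $\R^3$, and a geodesic
component may lie on any of the three invariant lines of a hyperbolic
monodromy. Three lines with two orientations each account for the six framings
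of a hole counted in \cite{CTT}.

\paragraph{2. Boundedness of $D$ is automatic.}
As in step a), no non-abelian subgroup of $\Gamma$ fixes a flag. A simply
connected convex open set which is not bounded in any chart is a half-plane or
an affine plane. In the first case a subgroup of index at most $2$ fixes a
flag. In the second, the commutator subgroup acts by affine maps of determinant
$1$ without fixed points. Such maps are unipotent, and a group of unipotent
matrices fixes a flag by Kolchin's theorem.

\paragraph{3. The flag of a cusp.}
No element $\gamma\ne1$ has a line $\ell$ of fixed points. Otherwise $\gamma$
preserves all lines through some point $O$. It acts freely on each chord of $D$
cut out by such a line, so it fixes both ends, which must be $O$ and a point of
$\ell$. Then $D$ is a triangle, and a subgroup of finite index fixes a flag.

Hence the word ``non-trivial'' in Definition \ref{def} is no restriction.
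Moreover, if $\gamma$ were unipotent on two lines, then $\gamma-1$ would have
rank one after scaling $\gamma$, giving a line of fixed points. So the
monodromy determines $a_v$, and also $A_v$, the fixed point on $a_v$.

For $\widehat S$ the last two remarks follow by counting corners. A plane or a
half-plane has at most two and a triangle has three, whereas $\widetilde S$ has
at least three, and infinitely many if there is a hole.

\end{document}
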